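\documentclass[11pt,reqno,a4paper]{amsproc}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{re}{Remark}[section]
\newtheorem{cla}{Claim}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}
\def\SO{{\Sigma_{\scriptscriptstyle O}}}
\def\SH{{\Sigma_{\scriptscriptstyle H}}}
\def\m{\mathfrak{m}}
\def\R{\mathbb{R}}
\def\cf{{\frac{4}{n-2}}}
\def\II{\mathrm{II}}
\def\ve{\varepsilon}

\begin{document}
\title[Rigidity of RPI for continuous metrics]
{Rigidity of the Riemannian Penrose Inequality for Continuous Metrics in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Riemannian Penrose inequality, with its rigidity statement, in every dimension $n\geq3$ for continuous asymptotically flat metrics whose scalar curvature is nonnegative in an approximate sense. Equality holds exactly when the region outside the outermost area minimizing enclosure of the boundary is Schwarzschild. No regularity, stability or connectedness of this enclosure is assumed. The result applies to metrics with corners and to $C^0\cap W^{1,n}$ metrics with nonnegative distributional scalar curvature.
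\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equality case of the Riemannian Penrose inequality when the metric is singular. The model example is a metric with corners along a hypersurface, which arises when a compact region is glued to an asymptotically flat extension. Throughout, $M$ is a connected oriented smooth manifold of dimension $n\geq 3$ with one end and with compact nonempty boundary $\SH$, possibly disconnected. We write $R$ for scalar curvature and $R_-=\max\{-R,0\}$. The mean curvature $H$ is the divergence of the unit normal pointing toward infinity. We begin with the notions needed to state the results.

\begin{defn}
A continuous metric $g$ is {\bf asymptotically flat} (AF) if, outside a compact set, it is smooth, has integrable scalar curvature, and satisfies $\partial^j(g-\delta)=O(|x|^{-\tau-j})$ for $j\le2$ and some $\tau>\frac{n-2}2$, in a chart onto the complement of a ball in $\R^n$. Its {\bf ADM mass} is
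\[
\m(g)=\lim_{r\to\infty}\frac1{2(n-1)\omega_{n-1}}\int_{|x|=r}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r},\qquad \omega_{n-1}=|\mathbb S^{n-1}|.
\]
A smooth AF metric is {\bf admissible} if $R\geq0$ everywhere and $H\leq0$ on the boundary.
\end{defn}

\begin{defn}
Attach a collar $\mathcal C=\SH\times[-1,0]$ to $M$ to obtain $\hat M$. An {\bf enclosure} is a bounded set $F\subset\hat M$ of finite perimeter which contains $\mathcal C$. Let $P_g(F)$ be the $g$-area of its reduced boundary $\partial^*F\subset M$, and put
\[
A(g)=\inf_FP_g(F),\qquad \mu(g)=\frac12\left(\frac{A(g)}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\]
There is a largest enclosure $E(g)$ attaining $A(g)$, and it is compact (Lemma \ref{density}). The {\bf exterior region} is $U(g)=M\setminus E(g)$. We call $\SH$ {\bf outer minimizing} if $A(g)=P_g(\mathcal C)$, and {\bf strictly} so if $E(g)=\mathcal C$.
\end{defn}

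\begin{defn}
Let $\SO$ be a closed two-sided hypersurface in the interior of $M$. A metric has {\bf corners along $\SO$} if it is smooth away from $\SO$ and up to $\SO$ from each side, and the two sides induce the same metric on $\SO$. The smooth structure across $\SO$ is the one given by Fermi coordinates. We write $\II_\mp$ and $H_\mp$ for the second fundamental forms and mean curvatures of $\SO$ in the two sides, with respect to the normal pointing from the $-$ side to the $+$ side.
\end{defn}

The Schwarzschild exterior of mass $m>0$ is
\[
\mathbb X_m=\Big\{y\in\R^n:|y|^{n-2}>\frac m2\Big\},\qquad g_m=\Big(1+\frac m2|y|^{2-n}\Big)^\cf\delta .
\]
An isometry between continuous metrics means a homeomorphism preserving the lengths of curves. We say $g_k\to g$ uniformly if $(1-\ve_k)g\le g_k\le(1+\ve_k)g$ with $\ve_k\to0$.

For smooth metrics, the Penrose inequality is due to Huisken--Ilmanen \cite{HI} and Bray \cite{Bray} when $n=3$, to Bray--Lee \cite{BL} when $n\le7$, and to Bi--Zhu \cite{BZ} in general. McCormick and Miao \cite{MM} extended it to metrics with corners for $n\le7$. Shi, Wang and Yu \cite{SWY} studied the equality case with corners for $n=3$. Assuming that $\SH$ is strictly stable and strictly outer minimizing, they showed that $H_-=H_+$ and that the region between $\SH$ and $\SO$ is static, and that it is Schwarzschild under a star-shapedness condition. Lu and Miao then proved the following.

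\begin{thm}[\cite{LM}]\label{LuMiao}
Let $3\le n\le7$ and let $g$ be an AF metric with corners along $\SO$, with $R\ge0$ away from $\SO$ and $H_-\geq H_+$. If $\SH$ is minimal and strictly outer minimizing, and $\m(g)=\mu(g)$, then $g$ is smooth and $(M,g)$ is the closure of a Schwarzschild exterior.
\end{thm}

Zhang \cite{Zh} treated metrics which are smooth outside a small singular set. For continuous metrics, Fogagnolo, Gatti and Pluda \cite{FGP} proved a Penrose inequality for the isoperimetric mass when $n=3$ and the horizon is connected, leaving the equality case open. For the positive mass theorem in low regularity, see \cite{Miao,LL,Haf,LLS,MY}.

We work in the following class, in which the metric may be merely continuous on an arbitrary compact subset of the interior.

\begin{defn}\label{weak}
A continuous AF metric $g$ is {\bf weakly admissible} if there is a compact set $K_0$ in the interior of $M$ such that:\\
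$\bullet$ $g$ is smooth with $R\geq0$ on $M\setminus K_0$, and $H\le0$ on $\SH$;\\
$\bullet$ on some neighbourhood of $K_0$, $g$ is a uniform limit of smooth metrics $g_k$ with $\|R(g_k)_-\|_{L^{n/2}}\to0$.
\end{defn}

The second condition holds in particular if $R(g_k)\geq-o(1)$, which is the usual approximate notion of nonnegative scalar curvature. Here is our main result.

\begin{thm}\label{main}
Let $n\geq3$ and let $g$ be weakly admissible. Then
\[
\m(g)\geq\frac12\left(\frac{A(g)}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\]
Equality holds if and only if $(U(g),g)$ is isometric to the Schwarzschild exterior whose horizon has area $A(g)$. If equality holds and $\SH$ is strictly outer minimizing, then $(M,g)$ is isometric to the closure of this exterior.
\end{thm}

The horizon $\partial E(g)$ may lie where $g$ is only continuous. Two special cases are worth stating.

\begin{thm}\label{corner}
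Let $n\geq 3$ and let $g$ be AF, smooth near $\SH$, with $H\le0$ on $\SH$. Then $g$ is weakly admissible, so that Theorem \ref{main} applies, in each of the following cases.

{\rm(i)} $g$ has corners along $\SO$, $R\geq0$ away from $\SO$, and $H_-\geq H_+$. In this case $\m(g)=\mu(g)$ also implies that $\II_-=\II_+$ on $\SO\cap U(g)$ and that $g$ is smooth on $U(g)$.

{\rm(ii)} $g\in C^0\cap W^{1,n}_{loc}$ has nonnegative distributional scalar curvature in the sense of \cite{LL}.
\end{thm}

Part (i) removes the dimension restriction and the minimizing hypothesis from Theorem \ref{LuMiao}. We deduce Theorem \ref{main} from the next statement, in which the limit metric need not be smooth anywhere.

\begin{thm}\label{sequence}
Let $g_k$ be admissible metrics converging uniformly to a continuous metric $g$, and let $m=\liminf\m(g_k)$. Then $m\geq\mu(g)$. If $m=\mu(g)$, then $(U(g),g)$ is isometric to $(\mathbb X_m,g_m)$.
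\end{thm}

\begin{re}\rm
One cannot replace $U(g)$ by $M$ in general. Attach a round cylinder to the horizon of $\mathbb X_m$. The result has corners with $H_-=H_+=0$, its boundary is minimal and outer minimizing, and equality holds.
\end{re}

\begin{re}\rm
We use the smooth positive mass and Penrose inequalities, as stated in Theorem \ref{smooth}, but not their equality cases. For $n\geq8$ we take them from the recent preprints \cite{BW,BZ}. We do not treat the isoperimetric mass of \cite{FGP}, nor stability for sequences that are not assumed to converge, which Dong \cite{Dong} obtained for $n=3$.
\end{re}

As in \cite{Bray,LM,Dong}, the plan is to pass from equality in the Penrose inequality to equality in the mass--capacity inequality, and then to use the conformal doubling of Bunting and Masood-ul-Alam \cite{BM}. For a continuous metric, neither the conformal flow nor the double along the horizon is available. We therefore work on the approximating metrics, with estimates that survive uniform convergence.

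There are three steps. First, we run a discrete version of Bray's flow for a short time and estimate the loss of area by the increase of capacity. This gives an enclosure whose capacity is almost equal to the mass. We make it smooth by Gromov's method \cite{Gr}, as Bi and Zhu do in \cite{BZ}. Second, the conformal double then has small mass, and we show that it carries an almost parallel frame. The use of minimal graphs to bound Hessians by the mass in all dimensions is due to Wang and Zhang \cite{WZ}, and almost parallel fields were obtained from spinors in \cite{BX}. We give a short proof of the version we need. Third, the div--curl lemma shows that both sheets of the double are flat in the limit. This determines the metric without any knowledge of the regularity of the horizon.

The paper is organized as follows. Section 2 collects properties of minimizing enclosures, and Section 3 contains the conformal deformations. Section 4 constructs the almost parallel fields. Section 5 smooths weakly admissible metrics, and Section 6 proves the theorems.

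\section{Minimizing enclosures of $\SH$}

In this section we study the enclosures that minimize perimeter plus a small multiple of volume. We refer to \cite{Mag} for sets of finite perimeter.

Fix a smooth AF metric $g_0$ on $\hat M$. Volumes $|F|$ and balls $B_r(x)$ refer to $g_0$. We have the isoperimetric inequality $|F|^{\frac{n-1}n}\le CP_{g_0}(F)$ for sets of finite volume, and the Sobolev inequality $\|\psi\|_{L^{2n/(n-2)}}\le C\|\nabla\psi\|_{L^2}$ for functions tending to zero at infinity. For a continuous metric $h$ with $\Lambda^{-1}g_0\le h\le\Lambda g_0$, and for $\ve\in[0,1]$, put
\[
J_{h,\ve}(F)=P_h(F)+\ve|F|.
\]
This functional satisfies
\begin{equation}\label{submod}
J(F\cup G)+J(F\cap G)\le J(F)+J(G).
\end{equation}

\begin{lm}\label{density}
$J_{h,\ve}$ has a minimizer among enclosures, and a largest one. Every minimizer is represented by a compact set $F$ with
\begin{equation}\label{dens}
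F\subset K,\qquad |F\cap B_r(x)|\geq\theta r^n\quad\text{for }x\in F,\ r\le1,
\end{equation}
where the compact set $K$ and the constant $\theta>0$ depend only on $g_0$ and $\Lambda$.
\end{lm}

\begin{proof}
Minimize among sets of finite volume containing $\mathcal C$. Comparison with $\mathcal C$ and the isoperimetric inequality bound the perimeter and volume of a minimizing sequence, so a minimizer $F$ exists. Let $x$ be in the support of $F$. If $B_{r/2}(x)$ meets $\mathcal C$, the volume bound in \eqref{dens} follows from $\mathcal C\subset F$. Otherwise, compare $F$ with $F\setminus B_s(x)$ for $s<r/2$. By the isoperimetric inequality, $V(s)=|F\cap B_s(x)|$ satisfies $V^{\frac{n-1}n}\le CV'$, which gives the bound. By Lebesgue's density theorem, $F$ agrees with its support up to a null set.

If $x$ is far out in the end, the same argument works up to radius $|x|/2$ and gives $|x|^n\le C|F|\le C$. Hence $F\subset K$. By \eqref{submod}, the union of two minimizers is a minimizer, so a minimizer of largest volume contains all the others.
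\end{proof}

Let $F$ be such a minimizer or a compact enclosure with smooth boundary. Its \emph{potential} $v$ is the minimizer of the Dirichlet energy among functions that vanish on $F$ and tend to $1$ at infinity. Its \emph{capacity} is
\[
c_h(F)=\frac1{(n-2)\omega_{n-1}}\int|\nabla v|^2\,dV_h .
\]
We have $0\le v\le1$, and $v$ is harmonic off $F$. If $F$ satisfies \eqref{dens}, the De Giorgi--Nash--Moser estimates give
\begin{equation}\label{holder}
\|v\|_{C^\alpha(\hat M)}\le C,\qquad c_h(F)\le C,
\end{equation}
with $\alpha$ and $C$ depending only on $g_0$ and $\Lambda$. Indeed, the boundary estimate in \cite[\S8.10]{GT} uses only the volume density of the complement of the domain.

\begin{lm}\label{barrier}
If $h$ is smooth and $H<0$ on $\SH$, then for all small $\ve\geq0$ every minimizer of $J_{h,\ve}$ contains a neighbourhood of $\SH$.
\end{lm}

\begin{proof}
Let $\rho=\dist_h(\cdot,\SH)$. Choose $\rho_0$ so that $\rho$ is smooth and $\Delta\rho<0$ on $\{\rho\le\rho_0\}$. Let $F$ be a minimizer and $G=\mathcal C\cup\{\rho<s\}$. For almost every $s<\rho_0$, the divergence theorem on $G\setminus F$ gives
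\[
P_h(F\cup G)-P_h(F)\le\int_{G\setminus F}\Delta\rho\,dV_h\le-\ve_0|G\setminus F|,
\]
with $\ve_0>0$ independent of $F$. If $\ve<\ve_0$, minimality forces $|G\setminus F|=0$.
\end{proof}

We can now state the two results for smooth metrics on which the paper rests.

\begin{thm}\label{smooth}
Let $n\geq3$.

{\rm(a)} A complete smooth AF manifold without boundary and with $R\geq0$ has nonnegative mass.

{\rm(b)} If $h$ is admissible on $M$ and $H<0$ on $\SH$, then $\m(h)\geq\mu(h)$.
\end{thm}

Part (a) is the positive mass theorem; see \cite{SY1,Sch} for $n\le7$ and \cite{BW} in general. For (b), Lemma \ref{barrier} shows that $\partial E(h)$ lies in the interior of $M$. It is therefore locally area minimizing, has area $A(h)$, and is its own outermost minimizing enclosure. The Penrose inequality for the region outside such a boundary is proved in \cite{Bray,BL} for $n\le7$, and in \cite[Theorem 1.2]{BZ} for all $n$, with singular boundary allowed.

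The next proposition is a form of Gromov's smoothing \cite{Gr}. We include a proof.

\begin{pro}\label{smoothing}
Let $h$ be smooth and $\ve>0$. Let $F$ be a minimizer of $J_{h,\ve}$ containing a neighbourhood of $\SH$. For every small $s>0$ there is a compact enclosure $D\supset F$ with connected complement, whose boundary is smooth, has $H<0$, and lies within distance $s$ of $F$.
\end{pro}

\begin{proof}
On the regular part of $\partial F$ we have $H\le-2\lambda$ for some constant $\lambda>0$. Let $d=\dist_h(\cdot,F)$ and $S=\{s/4\le d\le s\}$. Take $x\in S$ and a nearest point $y\in\partial F$. A ball touches $F$ at $y$ from outside. The tangent cones at $y$ thus lie in a half-space and are flat, so $y$ is a regular point.

Bend $\partial F$ slightly into $F$ near $y$ to get a piece of hypersurface $T\subset F$, tangent to $\partial F$ at $y$, with $H\le-\lambda$ at $y$ and with no focal point on the segment from $y$ to $x$, endpoint included. The distance $d_T$ from $T$, measured along the nearby normal geodesics, is smooth near $x$. It satisfies $d_T\geq d$, with equality at $x$. If $s$ is small, the Riccati equation gives
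\[
\Delta d_T\le-\lambda+Cs<0,\qquad\nabla^2d_T\le\frac8s\,h\qquad\text{at }x.
\]

Call a smooth function \emph{good} if its Hessian has negative trace on every tangent hyperplane. Let $b=8n/s$. We claim that $-e^{-bd_T}$ is good near $x$. Write the unit normal of a hyperplane as $\cos\vartheta\,\nabla d_T+\sin\vartheta\,\xi$, with $\xi\perp\nabla d_T$ a unit vector. Up to a positive factor, the trace in question is
\[
\cos^2\vartheta\,\Delta d_T+\sin^2\vartheta\,\big(\Delta d_T-\nabla^2d_T(\xi,\xi)-b\big)<0 .
\]

Put $\psi=-e^{-bd}$. Add to $-e^{-bd_T}$ a small multiple of $\dist^2(\cdot,x)$ and subtract a smaller constant. This gives a good function $\psi_x$ on a closed ball $B_x$ about $x$, as close to $\psi$ as we wish, with $\psi_x(x)<\psi(x)$ and $\psi_x>\psi$ on $\partial B_x$. Finitely many of the sets $\{\psi_x<\psi\}$ cover $S$. Let $\tilde\psi$ be the regularized minimum of the corresponding functions, obtained by mollifying $\min(t_1,\dots,t_l)$ at a small scale. Near $S\cap\partial B_x$ the function $\psi_x$ does not contribute, so $\tilde\psi$ is smooth near $S$. The regularized minimum is concave and nondecreasing, and its partial derivatives sum to $1$. Hence $\nabla^2\tilde\psi$ is bounded above by a convex combination of the $\nabla^2\psi_x$, and $\tilde\psi$ is good. It is also uniformly close to $\psi$.

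Choose a regular value $t$ of $\tilde\psi$ close to $-e^{-bs/2}$. The set $\{d<s/4\}\cup\{x\in S:\tilde\psi\le t\}$ has smooth boundary, with $H<0$ because $\tilde\psi$ is good. Adding the bounded components of its complement gives $D$.
\end{proof}

\section{Some conformal deformations}

In this section we deform a metric that almost attains equality into a complete metric of almost zero mass. Put $a=\frac{4(n-1)}{n-2}$. For $\tilde h=u^\cf h$ we have
\begin{equation}\label{conf}
\tilde R=u^{-\frac{n+2}{n-2}}(Ru-a\Delta u),\qquad\tilde H=u^{-\frac n{n-2}}\Big(Hu+\frac a2\partial_\nu u\Big).
\end{equation}
An AF metric is \emph{harmonically flat} if near infinity it equals $\mathcal U^\cf\delta$ with $\mathcal U$ harmonic. If $h$ is harmonically flat, $u$ is $h$-harmonic near infinity and $u=\alpha+\beta r^{2-n}+O(r^{1-n})$, where $r=|x|$, then $\tilde h$ is harmonically flat in a rescaled chart, and
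\begin{equation}\label{massconf}
\m(\tilde h)=\alpha^2\m(h)+2\alpha\beta.
\end{equation}
A potential has the expansion $v=1-c_h(F)r^{2-n}+O(r^{1-n})$. We start with two standard lemmas. In the first, the boundary may be empty.

\begin{lm}\label{correct}
Let $g_k$ be smooth metrics with $H\le0$ on the boundary, converging uniformly to an AF metric $g$. Suppose that outside a fixed compact set $g_k=g$ and $R\geq0$, and that $\|R(g_k)_-\|_{L^n}\to0$. Then there are functions $w_k\to1$ uniformly, harmonic near infinity, such that the metrics $w_k^\cf g_k$ are admissible and their masses tend to $\m(g)$.
\end{lm}

\begin{proof}
Choose smooth $\rho_k\geq R(g_k)_-$, supported in a fixed compact set, with $\|\rho_k\|_{L^n}\to0$. Solve $-a\Delta_{g_k}z_k=2\rho_k$ with zero Neumann data and $z_k\to0$ at infinity. The Sobolev constants are uniform, so $0\le z_k\le C\|\rho_k\|_{L^n}$ by Moser iteration. Put $w_k=1+z_k$. Once $w_k\le2$, \eqref{conf} shows that the new metric is admissible. The mass changes by a constant multiple of $\int\rho_k$.
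\end{proof}

\begin{lm}\label{hflat}
Every admissible metric $h$ is a uniform limit of harmonically flat admissible metrics with $H<0$ on $\SH$, whose masses tend to $\m(h)$.
\end{lm}

\begin{proof}
Let $v$ be the potential of $\mathcal C$. By Hopf's lemma, the conformal factor $1+s(1-v)$ makes $H<0$ for any $s>0$, and it changes the mass by $O(s)$. Now apply the Schoen--Yau density theorem (see \cite[\S4]{Sch} or \cite[Chapter 3]{Lee}). Its proof cuts off $h$ to $\delta$ far out and restores $R\geq0$ by a conformal factor uniformly close to $1$. We solve for this factor with zero Neumann data, which preserves the sign of $H$.
\end{proof}

The following proposition is the main estimate of this section.

\begin{pro}\label{flow}
Let $h$ be harmonically flat and admissible, with $H<0$ on $\SH$. Put $m=\m(h)$ and $\delta_h=m-\mu(h)\geq0$. For every $T\in(0,\frac12)$ there are a harmonically flat admissible metric $h'=u^\cf h$ with $1-T\le u\le1$, a number $\ve\in(0,1)$, and a minimizer $F$ of $J_{h',\ve}$ containing a neighbourhood of $\SH$, such that
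\[
\m(h')\le m+2Tc_h(F),\qquad c_h(F)\geq m-\frac{\delta_h}{2T}-(2m+1)T.
\]
\end{pro}

\begin{proof}
Let $N$ be a large integer, $t=T/N$, and let $\ve>0$ be as small as Lemma \ref{barrier} requires for $h$. Constants $C$ in this proof depend on $h$ but not on $N$ or $\ve$. Choose a smooth convex nondecreasing function $\chi$ which vanishes near $0$ and equals $s-t$ for $s\geq2t$. Then $0\le\chi(s)\le s$ for $s\geq0$.

Set $u_0=1$. Given $u_j$, let $h_j=u_j^\cf h$ and $J_j=J_{h_j,\ve}$. Let $F_j$ be the largest minimizer of $J_j$, let $v_j$ be its potential with respect to $h$, and let $c_j=c_h(F_j)$. Define
\[
u_{j+1}=u_j-t\chi(v_j),\qquad 0\le j<N.
\]
Since $v_j$ is continuous, $\chi(v_j)$ is smooth and subharmonic, and it vanishes near $F_j$. Thus $1-T\le u_j\le1$, and each $h_j$ is admissible, harmonically flat, and equal to $h$ near $\SH$.

As $h_{j+1}=h_j$ near $F_j$, we have
\[
J_{j+1}(F_{j+1}\cap F_j)=J_j(F_{j+1}\cap F_j)\geq J_j(F_j)=J_{j+1}(F_j).
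\]
By \eqref{submod}, $F_{j+1}\cup F_j$ minimizes $J_{j+1}$, so $F_j\subset F_{j+1}$. In particular every $F_j$ contains a neighbourhood of $\SH$, and $v_{j+1}\le v_j$. The function $v_{j+1}$ is a competitor in the problem defining $v_j$, so
\begin{equation}\label{pyth}
\int|\nabla(v_j-v_{j+1})|^2\,dV_h=(n-2)\omega_{n-1}(c_{j+1}-c_j).
\end{equation}

\begin{cla}
$A(h_N)\geq A(h)-C(\ve+N^{-1/2})$.
\end{cla}

For a bounded open set $G$ of finite perimeter, comparing $F_{j+1}$ with $F_{j+1}\cup G$ shows that the area of $\partial^*F_{j+1}\cap G$ is at most $C(P_h(G)+|G|)$. Let $\zeta\geq0$ be a fixed cutoff function equal to $1$ on the set $K$ of Lemma \ref{density}. Take for $G$ the superlevel sets of $\psi=\zeta(v_j-v_{j+1})$ and integrate. Since $v_{j+1}=0$ on $F_{j+1}$, the coarea formula, the Sobolev inequality and \eqref{pyth} give
\[
\int_{\partial^*F_{j+1}}v_j=\int_{\partial^*F_{j+1}}\psi\le C\int(|\nabla\psi|+\psi)\le C\sqrt{c_{j+1}-c_j}.
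\]
Since $u_j-u_{j+1}\le tv_j$, it follows that
\[
J_{j+1}(F_{j+1})\geq J_j(F_{j+1})-Ct\int_{\partial^*F_{j+1}}v_j\geq J_j(F_j)-Ct\sqrt{c_{j+1}-c_j}.
\]
Sum over $j$ and use the Cauchy--Schwarz inequality and $c_N\le C$. We get $J_N(F_N)\geq A(h)-Ct\sqrt N$. On the other hand, $J_N(F_N)\le J_N(E(h_N))\le A(h_N)+\ve|K|$. This proves the claim.

Now fix $N$ and $\ve$ so that $\mu(h_N)\geq\mu(h)-T^2$. At infinity, $u_N=\alpha+\beta r^{2-n}+O(r^{1-n})$ with
\[
\alpha=1-T+Tt,\qquad\beta=t\sum_{j<N}c_j\le Tc_N .
\]
Note that $\alpha\le1$ and $\alpha^2\le1-2T+3T^2$. By Theorem \ref{smooth}(b) and \eqref{massconf},
\[
m-\delta_h-T^2\le\m(h_N)=\alpha^2m+2\alpha\beta\le(1-2T+3T^2)m+2Tc_N .
\]
Both assertions follow, with $h'=h_N$ and $F=F_N$.
\end{proof}

Next we recall the conformal double of \cite{BM,Bray}.

\begin{pro}\label{double}
Let $h$ be harmonically flat and admissible. Let $D$ be a compact enclosure with connected complement and smooth boundary satisfying $H\le0$, and let $v$ be its potential. Glue two copies $M^\pm$ of $\overline{M\setminus D}$ along $\partial D$, and add a point at the infinity of $M^-$. For every $\eta>0$, the resulting manifold $\mathcal N$ has a complete smooth harmonically flat metric $\gamma$ with $R\geq0$ and
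\[
\m(\gamma)\le\m(h)-c_h(D)+\eta,
\]
such that on $M^\pm$ we have $(1-\eta)h_\pm\le\gamma\le(1+\eta)h_\pm$, where $h_\pm=\left(\frac{1\pm v}2\right)^\cf h$.
\end{pro}

\begin{proof}
By \eqref{conf} and \eqref{massconf}, $h_\pm$ have $R\geq0$ and $\m(h_+)=\m(h)-c_h(D)$. Near infinity, $(1-v)\mathcal U$ is a positive Euclidean harmonic function tending to zero. By the Kelvin transform, $h_-$ extends smoothly over the added point.

The metrics $h_\pm$ define a metric with corners along $\partial D$. With respect to the normal pointing from $M^-$ to $M^+$, the mean curvatures are $H_\mp=2^{\frac2{n-2}}(\frac a2\partial_\nu v\mp H)$, so $H_-\geq H_+$. Under this condition, Miao's smoothing \cite[Proposition 3.1]{Miao} gives $C^2$ metrics that converge uniformly, differ from the given metric only in shrinking neighbourhoods of the corner, and have scalar curvature bounded below uniformly. After a further $C^2$-small change they are smooth. Now apply Lemma \ref{correct}.
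\end{proof}

\section{Almost parallel vector fields}

In this section we show that small mass forces an almost parallel frame. The method is that of \cite{WZ}, and it rests on the Schoen--Yau identity for graphs \cite{SY2}. Flattening the end first lets us avoid a fine asymptotic analysis of the graph.

\begin{pro}\label{parallel}
Let $(\mathcal N,\gamma)$ be complete, connected and without boundary, with $R\geq0$ and one harmonically flat end of mass $m$. For every $\eta>0$ there are locally Lipschitz vector fields $X^1,\dots,X^n$ with $|X^i|\le2$, $X^i\to\partial_i$ at infinity, and
\[
\int_{\mathcal N}|\nabla X^i|^2\,dV_\gamma\le C(n)\,m+\eta .
\]
\end{pro}

\begin{proof}
It suffices to treat $i=1$. In this proof $C$ depends only on $n$, and $o(1)$ refers to $L\to\infty$. In the end, $\gamma=\mathcal U^\cf\delta$ with $\mathcal U=1+\frac m2r^{2-n}+O(r^{1-n})$, and $m\geq0$. Define $\gamma_L$ by replacing $\mathcal U$ with $1+\zeta(r/L)(\mathcal U-1)$, where $\zeta$ is a fixed cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\gamma_L$ is Euclidean for $r\geq2L$. Its scalar curvature is nonnegative outside $\mathcal A=\{L\le r\le2L\}$, and
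\begin{equation}\label{Rneg}
R(\gamma_L)\geq-C(m+o(1))L^{-n}\quad\text{on }\mathcal A.
\end{equation}
We work with $\gamma_L$ until the end of the proof.

\textbf{Step 1. An entire minimal graph.} Put
\[
\sigma=n-\tfrac52,\quad\kappa=\frac1{2\sigma},\quad\lambda=\frac\kappa{12},\quad r_0=2L,\quad b=\kappa r_0\Big(\frac{r_0}r\Big)^\sigma .
\]
For large $\rho$, solve the minimal surface equation on the compact region bounded by $\{r=\rho\}$, with boundary values $f_\rho=\lambda x^1$. This is possible by the continuity method (see \cite{GT,Spr}). The maximum principle bounds the height, and the convexity of the boundary bounds the gradient there. The gradient is then bounded everywhere by the maximum principle for $e^{C'f_\rho}\sqrt{1+|\nabla f_\rho|^2}$, with $C'$ large in terms of the Ricci curvature.

On $\{r\geq r_0\}$, the function $B=\lambda x^1+b$ has $|\nabla B|\le\frac1{12}+\frac12<1$. Moreover $\Delta b=-\frac12\sigma br^{-2}$ and $\nabla^2b\geq-\sigma br^{-2}\delta$. Hence
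\[
\Delta B-\frac{\nabla^2B(\nabla B,\nabla B)}{1+|\nabla B|^2}\le\frac{\sigma b}{r^2}\left(-\frac12+\frac{|\nabla B|^2}{1+|\nabla B|^2}\right)<0 .
\]
Also, since $\frac{11}{12}>2^{-\sigma}+\frac16$, we have $\min_{r=r_0}B>\max_{r=2r_0}B$. Suppose that $f_\rho-B$ has a positive maximum on $\{r_0\le r\le\rho\}$. By comparison it is attained on $\{r=r_0\}$. Then $\max_{r=r_0}f_\rho>\max_{r=2r_0}f_\rho$, contrary to the maximum principle in the region bounded by $\{r=2r_0\}$. Thus $f_\rho\le B$. By symmetry $|f_\rho-\lambda x^1|\le b$ for $r\geq r_0$, and so $|f_\rho|\le CL$ in the remaining compact region.

By the interior gradient estimate \cite{Spr}, a subsequence converges as $\rho\to\infty$ to an entire solution $f$ with the same bounds. The same estimate, after rescaling, gives
\begin{equation}\label{grad}
|\nabla f|\le C\quad\text{on }\{r\geq L\}
\end{equation}
for large $L$. Schauder estimates then give $\partial^j(f-\lambda x^1)=O(r^{-\sigma-j})$ for all $j$. After a linear change of coordinates, the graph metric $\bar\gamma=\gamma_L+df^2$ is therefore AF of order $n-\frac32>n-2$. In particular $\m(\bar\gamma)=0$.

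\textbf{Step 2. An integral estimate.} Bars refer to $\bar\gamma$. Let $\II$ be the second fundamental form of the graph in $\mathcal N\times\R$. Let $\Theta=(1+|\nabla f|^2)^{-1/2}$, let $\nu=\Theta(-\nabla f,1)$ be the unit normal, and put $\ell=\log\Theta$. The Gauss and Jacobi equations read
\[
\bar R=R-2\ric(\nu,\nu)-|\II|^2,\qquad\bar\Delta\Theta+\big(|\II|^2+\ric(\nu,\nu)\big)\Theta=0.
\]
Together they give
\[
\bar R=R+|\II|^2+2|\bar\nabla\ell|^2+2\bar\Delta\ell .
\]
For a function $\phi$ of finite energy with limit $\phi_\infty$ at infinity, put
\begin{align*}
\mathcal Q(\phi)&=\int\big(a|\bar\nabla\phi|^2+\bar R\phi^2\big)\,d\bar V,\\
\mathcal E(\phi)&=\int\Big(\frac4{n-2}|\bar\nabla\phi|^2+\big(|\II|^2+|\bar\nabla\ell|^2\big)\phi^2\Big)\,d\bar V .
\end{align*}
Integrate the term $\bar\Delta\ell$ by parts. There is no contribution from infinity, since $\bar\nabla\ell=O(r^{\frac12-n})$. Using $4\phi\langle\bar\nabla\phi,\bar\nabla\ell\rangle\le4|\bar\nabla\phi|^2+\phi^2|\bar\nabla\ell|^2$, we get
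\[
\mathcal Q(\phi)\geq\mathcal E(\phi)+\int R\phi^2\,d\bar V.
\]
By \eqref{grad} and Hardy's inequality on $\{r\geq L\}$,
\[
\int_{\mathcal A}\phi^2\,d\bar V\le CL^n\phi_\infty^2+CL^2\mathcal E(\phi).
\]
With \eqref{Rneg}, this shows that for large $L$
\begin{equation}\label{coercive}
\mathcal Q(\phi)\geq\tfrac12\mathcal E(\phi)-C(m+o(1))\phi_\infty^2 .
\end{equation}

In particular $\mathcal Q$ is coercive on functions with $\phi_\infty=0$. Since $\bar R=O(r^{1-2n})$, it follows that $\mathcal Q$ has a minimizer $\phi$ among functions with $\phi_\infty=1$. As $|\phi|$ is also a minimizer, $\phi$ is a positive solution of $a\bar\Delta\phi=\bar R\phi$. The metric $\phi^\cf\bar\gamma$ is complete, AF and scalar flat, and its mass is $-\mathcal Q(\phi)/(2(n-1)\omega_{n-1})$. By Theorem \ref{smooth}(a), $\mathcal Q(\phi)\le0$. So \eqref{coercive} gives
\begin{equation}\label{energy}
\mathcal E(\phi)\le C(m+o(1)).
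\end{equation}

\textbf{Step 3. The vector field.} Let $Z=\Theta\nabla f$, which is minus the horizontal part of $\nu$, and put
\[
Y=\frac{1+\lambda^2}\lambda\,\phi\,\Theta Z .
\]
Then $Y\to\partial_1$ at infinity. Lifting a vector to the graph multiplies its length by at most $\Theta^{-1}$. Therefore $|\nabla Z|\le\Theta^{-1}|\II|$, and $|\nabla\psi|\le\Theta^{-1}|\bar\nabla\psi|$ for any function $\psi$. Since $|Z|\le1$,
\[
|\nabla Y|\le C\big(|\bar\nabla\phi|+\phi|\bar\nabla\ell|+\phi|\II|\big).
\]
As $dV\le d\bar V$, \eqref{energy} yields $\int|\nabla Y|^2\,dV\le C(m+o(1))$. The field $X^1=Y/\max\{1,|Y|\}$ satisfies the same bound.

Finally, $\gamma_L\to\gamma$ uniformly. Their connections differ by a tensor supported in $\{r\geq L\}$ and of size $O(r^{1-n})$, uniformly in $L$, whose $L^2$ norm is thus $o(1)$. So $X^1$ has the required properties with respect to $\gamma$ when $L$ is large.
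\end{proof}

\section{Smoothing of weakly admissible metrics}

The approximations in Definition \ref{weak} are defined only near $K_0$, and their scalar curvature is controlled only in a critical norm. In this section we improve them by the Ricci--DeTurck flow. This use of the flow goes back to \cite{Sim,Bam,BG}, and the exponent $n/2$ appears in \cite{HL}.

\begin{pro}\label{ricci}
A weakly admissible metric $g$ is a uniform limit of admissible metrics whose masses tend to $\m(g)$.
\end{pro}

\begin{proof}
Choose smooth open sets $K_0\subset V_1\Subset V_2\Subset V_3\Subset V_4$, with $V_4$ precompact in the neighbourhood where the $g_k$ are defined. Embed a neighbourhood of $\overline{V_4}$ in a closed manifold $\mathcal Z$. Using cutoff functions, extend $g$ and $g_k$ from $V_4$ to $\mathcal Z$ so that $g$ is smooth off $K_0$, the $g_k$ are smooth, and $g_k\to g$ uniformly. Choose a smooth metric $\bar g$ on $\mathcal Z$ which equals $g$ outside $V_1$ and is within a small dimensional constant of $g$ everywhere.

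Let $g_k(t)$ be the solution, starting at $g_k$, of
\[
\partial_tg=-2\ric+\mathcal L_Wg,\qquad W^l=g^{ij}(\Gamma_{ij}^l-\bar\Gamma_{ij}^l).
\]
We use Simon's theorem \cite[Theorem 5.2 and its proof]{Sim}. For large $k$, these solutions exist on a common interval $[0,T]$, stay within a small dimensional constant of $\bar g$, and satisfy $|\bar\nabla^jg_k(t)|\le C_jt^{-j/2}$. A subsequence converges smoothly for $t>0$ to a solution $g(t)$, and $g(t)\to g$ uniformly as $t\to0$.

Along $g_k(t)$, put $\mathcal D=g^{ij}\bar\nabla_i\bar\nabla_j$. On functions, $\mathcal D=\Delta+W$. We have
\[
(\partial_t-\mathcal D)R=2|\ric|^2\geq\tfrac2nR^2,\qquad\partial_t\,dV=(-R+\dv W)\,dV .
\]

\begin{cla}
$R(g(t))\geq-C_0t$ on $V_3$, for some constant $C_0$.
\end{cla}

Choose a smooth $f\geq0$ on $V_4$ which vanishes on $V_3$ and equals a large multiple of $\dist_{\bar g}(\cdot,\partial V_4)^{-2}$ near $\partial V_4$. Then $\mathcal Df\le\frac2nf^2+C_0$, with $C_0$ independent of $k$ and $t$. Put $\tilde f=f+C_0t$ and $z=\max\{-R-\tilde f,0\}$. For each $k$, the function $z$ has compact support in $V_4\times[0,T]$. Where $z>0$ we have $-R=z+\tilde f$ and
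\[
(\partial_t-\mathcal D)z\le-\tfrac2n(z+\tilde f)^2+\tfrac2n\tilde f^2\le-\tfrac2nz(z+\tilde f).
\]
When we differentiate $\int z^{n/2}dV$, the terms containing $W$ form a divergence, and the Laplacian contributes a nonpositive term. Thus
\[
\frac d{dt}\int z^{n/2}\,dV\le\int\big(-z^{n/2}(z+\tilde f)-Rz^{n/2}\big)\,dV=0 .
\]
At $t=0$ we have $z\le R(g_k)_-$. Letting $k\to\infty$ proves the claim.

\begin{cla}
$|g(t)-g|\le C_1t$ on $V_3\setminus V_2$, for some constant $C_1$.
\end{cla}

The tensor $e=g_k(t)-\bar g$ satisfies $|(\partial_t-\mathcal D)e|\le C(n)|\bar\nabla e|^2+C$; see \cite{Sim}. Since $|e|$ is small, this gives $(\partial_t-\mathcal D)|e|^2\le C|e|$. Choose a smooth $\psi\geq0$ on $\mathcal Z$ which equals $1$ on $V_1$ and $0$ on $V_3\setminus V_2$. Put $b=\psi+\eta_k+C_1t$, where $\eta_k\to0$ are positive numbers such that $|e|<b$ at $t=0$. Since $|\nabla\psi|^2\le C\psi$, we have $(\partial_t-\mathcal D)b^2\geq2(C_1-C)b$. For $C_1$ large, the maximum principle gives $|e|\le b$. Letting $k\to\infty$ proves the claim.

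Now write $e=g(t)-g$. Interpolating between $|e|\le C_1t$ and $|\bar\nabla^3e|\le Ct^{-3/2}$, we get $|\bar\nabla e|\le Ct^{1/6}$ and $|\bar\nabla^2e|\le Ct^{-2/3}$ on compact subsets of $V_3\setminus\overline{V_2}$. Let $0\le\zeta\le1$ be a cutoff function supported in $V_3$ and equal to $1$ near $\overline{V_2}$. Define $\hat g_t=\zeta g(t)+(1-\zeta)g$ on $M$. Where $0<\zeta<1$,
\[
R(\hat g_t)=\zeta R(g(t))+(1-\zeta)R(g)+O\big(|e|+|\bar\nabla e|+|e||\bar\nabla^2e|\big).
\]
So the smooth metrics $\hat g_t$ converge uniformly to $g$, agree with $g$ outside $V_3$, and have $R\geq-o(1)$ as $t\to0$. Lemma \ref{correct} finishes the proof.
\end{proof}

\section{Proof of main results}

We need one more lemma, which turns a weak orthonormal harmonic coframe into coordinates.

\begin{lm}\label{chart}
Let $\gamma$ be a continuous metric on an open subset of $\R^n$. Let $y$ be a Lipschitz map into $\R^n$ with weakly $\gamma$-harmonic components and with $y^*\delta=\gamma$ almost everywhere. Then $y$ is locally a bi-Lipschitz homeomorphism onto an open set.
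\end{lm}

\begin{proof}
Fix a point $x_0$; we may assume $\gamma(x_0)=\delta$. If $y$ is not bi-Lipschitz near $x_0$, there are $p_k\neq p_k'$ tending to $x_0$ with $|y(p_k)-y(p_k')|=o(\rho_k)$, where $\rho_k=|p_k-p_k'|$. A subsequence of the maps $y_k(z)=\rho_k^{-1}(y(p_k+\rho_kz)-y(p_k))$ converges locally uniformly to a Euclidean harmonic map $y_\infty$, which vanishes at $0$ and at a unit vector. Testing the equation of $y_k$ with a cutoff of $y_k-y_\infty$ shows that the convergence is strong in $W^{1,2}_{loc}$. So $dy_\infty$ is orthogonal, and $0=\Delta|dy_\infty|^2=2|\nabla^2y_\infty|^2$. Hence $y_\infty$ is a linear isometry, a contradiction. Openness follows from invariance of domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sequence}]
Pass to a subsequence with $\m(g_k)\to m$. By Lemma \ref{hflat}, we may assume that each $g_k$ is harmonically flat with $H<0$ on $\SH$. Uniform convergence gives $A(g_k)\to A(g)$, so $m\geq\mu(g)$ by Theorem \ref{smooth}(b). Suppose from now on that $m=\mu(g)$. We take for the reference metric $g_0$ an extension of one of the $g_k$, and we pass to subsequences without comment.

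\textbf{Step 1. Doubles of small mass.} The deficits $\delta_{g_k}=\m(g_k)-\mu(g_k)$ tend to zero. Choose $T_k\to0$ with $\delta_{g_k}/T_k\to0$. Proposition \ref{flow} gives metrics $h_k\to g$ uniformly and enclosures $F_k$. These satisfy \eqref{dens} and \eqref{holder} with constants independent of $k$. Hence
\[
\limsup\m(h_k)\le m\le\liminf c_{h_k}(F_k).
\]
Let $D_k\supset F_k$ be given by Proposition \ref{smoothing} with $s\le1/k$. Let $v_k$ be its $h_k$-potential and $c_k=c_{h_k}(D_k)\geq c_{h_k}(F_k)$. Let $(\mathcal N_k,\gamma_k)$ be given by Proposition \ref{double} with $\eta=1/k$. By Theorem \ref{smooth}(a),
\[
0\le\m(\gamma_k)\le\m(h_k)-c_k+\tfrac1k .
\]
It follows that
\begin{equation}\label{small}
\m(\gamma_k)\to0,\qquad c_k\to m .
\end{equation}

\textbf{Step 2. The limit potential.} Let $\tilde v_k$ be the $h_k$-potential of $F_k$. By the maximum principle and \eqref{holder}, $0\le\tilde v_k-v_k\le\sup_{\partial D_k}\tilde v_k\to0$. So $v_k$ converges locally uniformly, and weakly in $W^{1,2}_{loc}$, to a uniformly H\"older function $v$ which vanishes on $\mathcal C$. By \eqref{small},
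\begin{equation}\label{lsc}
\int|\nabla v|^2\,dV_g\le(n-2)\omega_{n-1}\,m .
\end{equation}
The Sobolev inequality gives $1-v\in L^{2n/(n-2)}$, so $v\to1$ at infinity.

Put $U=\{v>0\}$. Each compact subset of $U$ is disjoint from $D_k$ for large $k$, so $v$ is weakly $g$-harmonic in $U$. By the maximum principle, $U$ has no bounded component. Hence $U$ is connected, and $v<1$. Define
\[
g_\pm=\Big(\frac{1\pm v}2\Big)^\cf g\quad\text{on }U.
\]
The restrictions of $\gamma_k$ to the two sheets converge to $g_\pm$ locally uniformly in $U$.

\textbf{Step 3. Coframes on both sheets.} By Proposition \ref{parallel} and \eqref{small}, there are uniformly bounded fields $X_k^i$ on $\mathcal N_k$ with $\|\nabla X^i_k\|_{L^2}\to0$. For fixed $i,j$, put $\psi_k=\gamma_k(X^i_k,X^j_k)-\delta_{ij}$. Then $\psi_k\to0$ at infinity, and $\|\nabla\psi_k\|_{L^2(\mathcal N_k)}\to0$. Regard the restrictions $\psi_k^\pm$ to the two sheets as functions on $M\setminus D_k$.

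\begin{cla}
$\psi_k^\pm\to0$ in $L^2_{loc}(U)$.
\end{cla}

Since $v_k$ is $h_k$-harmonic and vanishes on $\partial D_k$, integration by parts gives
\[
\int|\nabla(v_k\psi_k^+)|^2\,dV_{h_k}=\int v_k^2|\nabla\psi_k^+|^2\,dV_{h_k}.
\]
The boundary term at infinity vanishes because $\psi_k^+\to0$ and $|\nabla v_k|=O(r^{1-n})$. On the $+$ sheet, $\gamma_k$ is uniformly equivalent to $h_k$, so the right side tends to zero. Extend $v_k\psi_k^+$ by zero to $D_k$. The Sobolev inequality on $\hat M$ then proves the claim for $\psi_k^+$.

Next, $\psi_k^+-\psi_k^-$ vanishes on $\partial D_k$, and we extend it by zero to $D_k\supset\mathcal C$. Let $K'\subset\hat M$ be the region bounded by a large coordinate sphere. On $K'$ the functions $1-v_k$ have a uniform positive lower bound, so on both sheets $\gamma_k$ is uniformly equivalent to $g$ there. Hence $\|\nabla(\psi_k^+-\psi_k^-)\|_{L^2(K')}\to0$. The Poincar\'e inequality for functions vanishing on $\mathcal C$ proves the claim for $\psi_k^-$.

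On either sheet, let $\omega_k^i$ be the $1$-form dual to $X_k^i$. These forms are locally uniformly bounded in $U$. Both $d\omega_k^i$ and $\dv_{\gamma_k}X_k^i$ tend to zero in $L^2_{loc}(U)$. Their weak limits $\omega^i_\pm\in L^\infty_{loc}(U)$ are therefore closed and $g_\pm$-coclosed. In coordinates, apply the div--curl lemma \cite{Mur} to $\omega_k^i$ and $\sqrt{\det\gamma_k}\,X_k^j$. With the claim, it gives $g_\pm(\omega_\pm^i,\omega_\pm^j)=\delta_{ij}$ almost everywhere. Thus, locally in $U$,
\begin{equation}\label{flat}
\omega^i_\pm=dy^i_\pm,\qquad\Delta_{g_\pm}y_\pm^i=0,\qquad y_\pm^*\delta=g_\pm ,
\end{equation}
where $y_\pm$ are Lipschitz maps.

\textbf{Step 4. Identification of the metric.} By Lemma \ref{chart}, the maps $y_+$ form a bi-Lipschitz atlas on $U$. Its transition maps are translations, and $g_+$ is Euclidean in it. Weak harmonicity is preserved by bi-Lipschitz changes of coordinates, so we may compute in this atlas.

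Since $v$ is $g$-harmonic, $w=2/(1+v)$ is $g_+$-harmonic, and hence smooth. So are
\[
q=(w-1)^{-\frac2{n-2}}=\Big(\frac{1+v}{1-v}\Big)^{\frac2{n-2}}\qquad\text{and}\qquad g_-=q^{-2}g_+ .
\]
By \eqref{flat} and elliptic regularity, $y_-$ is smooth too, so $g_-$ is flat. The vanishing of its Ricci tensor reads
\[
(n-2)\,q\,\partial_i\partial_jq+\big(q\Delta q-(n-1)|\nabla q|^2\big)\delta_{ij}=0 .
\]
Thus $\partial_i\partial_jq=2\kappa\delta_{ij}$ for a function $\kappa$, and differentiating shows that $\kappa$ is constant. Substituting back gives $|\nabla q|^2=4\kappa q$. As $q$ is not constant, $\kappa>0$.

The map $\Phi=\frac1{2\kappa}(\partial_1q,\dots,\partial_nq)$ is globally defined on $U$. It is a local isometry from $(U,g_+)$ to $\R^n$, and $|\Phi|=r_0\sqrt q$, where $r_0=\kappa^{-1/2}$. Now $v$ is continuous on $\hat M$, vanishes off $U$, and tends to $1$ at infinity. So $q:U\to(1,\infty)$ is proper. Hence $\Phi:U\to\{|y|>r_0\}$ is a proper local homeomorphism, and thus a covering. The target is simply connected and $U$ is connected, so $\Phi$ is a homeomorphism. Since
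\[
g=w^\cf g_+,\qquad w=1+(r_0/|\Phi|)^{n-2},
\]
we have $\Phi^*g_{m'}=g$ almost everywhere, with $m'=2r_0^{n-2}$. Both metrics are continuous and $\Phi$ is locally bi-Lipschitz, so $\Phi$ preserves lengths and perimeters. It is an isometry from $(U,g)$ onto $(\mathbb X_{m'},g_{m'})$.

\textbf{Step 5. $m'=m$ and $U=U(g)$.} The function $v=2/w-1$ is the potential of the horizon of $\mathbb X_{m'}$, whose capacity is $m'$. So $m'\le m$ by \eqref{lsc}. For $r>r_0$, let $E_r=\hat M\setminus\{|\Phi|>r\}$. These are enclosures, and as $r\downarrow r_0$ their perimeters tend to the area of the horizon of $\mathbb X_{m'}$. Therefore $m=\mu(g)\le m'$. We conclude that $m'=m$ and $P_g(E_r)\to A(g)$. By lower semicontinuity, $E_0=\hat M\setminus U=\bigcap_rE_r$ attains $A(g)$.

Let $G$ be any enclosure attaining $A(g)$. By \eqref{submod}, $P_g(G\cup E_r)\le P_g(E_r)$. The coordinate spheres of $\mathbb X_m$ have positive mean curvature and foliate it, so each is strictly outer minimizing. Hence $G\subset E_r$ for all $r>r_0$, up to null sets. Thus $E_0=E(g)$ up to a null set.

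It remains to see that $E_0$ has positive volume near each $x\in\partial U$. Such a point is a limit of points of $F_k$ along a subsequence. Otherwise $v$ would be harmonic near $x$ with $v(x)=0$, and would vanish near $x$ by Harnack's inequality. Since $v_k=0$ on $F_k$ and $v_k\to v$ locally uniformly, \eqref{dens} gives $|\{v\le\eta\}\cap B_{2r}(x)|\geq\theta r^n$ for all $\eta>0$ and $r\le1$. Let $\eta\to0$. We obtain $E_0=E(g)$, that is, $U=U(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{ricci} and Theorem \ref{sequence} give the inequality, and show that equality makes $U(g)$ isometric to $\mathbb X_{\mu(g)}$. The horizon of this exterior has area $A(g)$. Conversely, such an isometry is smooth near infinity, so $\m(g)=\mu(g)$ by the invariance of the ADM mass. If $\SH$ is strictly outer minimizing, then $U(g)$ is the interior of $M$, and the isometry extends to the completions.
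\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}]
(i) Miao's smoothing, recalled in the proof of Proposition \ref{double}, shows that $g$ is weakly admissible with $K_0=\SO$. Suppose that equality holds, and let $\Phi:U(g)\to\mathbb X_{\m(g)}$ be the isometry. Off $\SO$ it is an isometry of smooth metrics, so it is smooth and satisfies $\nabla d\Phi=0$. Since $d\Phi$ is bounded, differentiating this equation bounds all derivatives of $\Phi$ on each side of $\SO$. Hence $\Phi$ is smooth up to $\SO\cap U(g)$ from each side.

The image of $\SO\cap U(g)$ is thus a smooth hypersurface. As $\Phi$ is a homeomorphism, it maps the two sides of $\SO$ to opposite sides of this hypersurface. So $\II_-$ and $\II_+$ both equal the pullback of its second fundamental form. Also, $\Phi$ takes Fermi coordinates to Fermi coordinates. Therefore $\Phi$ and $g$ are smooth across $\SO\cap U(g)$.

(ii) The required approximation is known (see \cite{Haf}), and we recall the argument. In a chart, the scalar curvature has the form $R(g)=\partial(b(g)\partial g)+Q(g)(\partial g,\partial g)$, with $b$ and $Q$ smooth in $g$. The hypothesis says that this distribution is nonnegative. Let $g^\ve=g*\rho_\ve$ be a mollification. Locally, $g^\ve\to g$ uniformly and in $W^{1,n}$, and
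\begin{equation}\label{moll}
\|g^\ve-g\|_{L^n}=O(\ve),\qquad\|\partial^2g^\ve\|_{L^n}=o(\ve^{-1}).
\end{equation}
The difference $R(g^\ve)-R(g)*\rho_\ve$ is the sum of
\[
\partial\big[(b(g^\ve)-b(g))\partial g^\ve\big],\qquad\partial\big[b(g)(\partial g*\rho_\ve)-(b(g)\partial g)*\rho_\ve\big],
\]
and the difference of the quadratic terms. All three tend to zero in $L^{n/2}_{loc}$. For the first this follows from \eqref{moll}, for the second from Friedrichs' commutator lemma, and for the third from the convergence in $W^{1,n}$. Hence $R(g^\ve)_-\to0$ in $L^{n/2}_{loc}$.

Now patch the mollifications $g_\alpha^\ve$ from finitely many charts by a partition of unity $\zeta_\alpha$. Since $R$ is linear in the second derivatives, \eqref{moll} and the convergence in $W^{1,n}$ show that $R(\sum\zeta_\alpha g^\ve_\alpha)-\sum\zeta_\alpha R(g^\ve_\alpha)\to0$ in $L^{n/2}$. So $g$ is weakly admissible.
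\end{proof}

\end{document}
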